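\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sQ}{{\mathscr Q}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title{Resolving the Genus 2 Verschiebung by an Elementary Modification}
\author{Claude}
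\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $2$ in characteristic $p>2$, and $V_2$ the
rational map given by Frobenius pullback of rank $2$ bundles with trivial
determinant. Osserman showed that if the Frobenius-unstable locus consists of
$\delta$ reduced points, then blowing up these points resolves $V_2$, the
exceptional divisors map bijectively to planes of extensions, and
$\deg V_2=p^3-\delta$. We give a short proof, in which all three statements
come from one elementary modification along the exceptional divisor.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Verschiebung
$V_2:M_2(C^{(p)})\dashrightarrow M_2(C)$ of a smooth, proper curve $C$ of
genus $2$, and its purpose is to give a short proof of the main theorem of
Osserman's paper \cite{os1}. Here $M_2$ denotes the moduli space of semistable
bundles of rank $2$ and trivial determinant, and $V_2$ sends $\sF$ to
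$F^*\sF$, where $F:C\to C^{(p)}$ is the relative Frobenius. The base field $k$
is always algebraically closed, of characteristic $p>2$.

For line bundles of degree $0$, Frobenius pullback is an isogeny, and its
degree is classical. In rank $2$ the pullback of a semistable bundle may be
unstable, and to find the degree one has to understand the map near the
bundles for which this happens. The relevant terms from \cite{os1} are as
follows.

\begin{defn}
A semistable bundle $\sF$ on $C^{(p)}$, of rank $2$ and trivial determinant,
is {\bf Frobenius-unstable} if $F^*\sF$ is not semistable. It is a
{\bf reduced} point of the Frobenius-unstable locus if, in addition, $F^*$ is
injective as a map from first-order deformations of $\sF$ with trivial
determinant to first-order deformations of $F^*\sF$.
\end{defn}

The theorem is then:

\begin{thm}[Osserman]\label{main}
Suppose that the Frobenius-unstable locus of $C$ consists of $\delta$ reduced
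points. Then:
\begin{enumerate}
\item[(i)] These are exactly the points at which $V_2$ is undefined, and $V_2$
becomes a morphism when each is blown up once. Moreover, $V_2$ is dominant, of
degree $p^3-\delta$.
\item[(ii)] For each such point $\sF$, the destabilizing line subbundle $\sL$
of $F^*\sF$ is a theta characteristic, and the exceptional divisor over $\sF$
maps isomorphically onto the plane $\PP\Ext(\sL,\sL^{-1})\subset M_2(C)$.
\end{enumerate}
\end{thm}

A separate theorem, due to Mochizuki \cite{mo} and stated in the present
language in \cite[Thm.~1.2]{os2}, says that a general curve has exactly
$\frac23(p^3-p)$ Frobenius-unstable bundles, all of them reduced. We do not
reprove it, and it plays no part in the proof of Theorem \ref{main}. Combining
the two, as in \cite{os1}, gives the following.

\begin{thm}
For general $C$, the conclusions of Theorem \ref{main} hold, and
$\deg V_2=\frac{p^3+2p}{3}$.
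\end{thm}

Section \ref{s-prelim} recalls two standard facts on $M_2$, and shows that a
linear family of extensions of $\sA$ by $\sA^{-1}$ is mapped to
$M_2\cong\PP^3$ by forms of degree $\deg\sA$. Section \ref{s-def} shows that
if $\sL$ lifts to the pullback of a deformation of $\sF$, then that pullback
is trivial. In Section \ref{s-blowup} we modify the pulled-back family along
an exceptional divisor. The divisor then carries a linear family of extensions
of $\sL$ by $\sL^{-1}$, and by Section \ref{s-def} none of them splits. The
theorem follows by applying Section \ref{s-prelim} twice, in degrees $1$ and
$p$.

The closest earlier argument is that of \cite{os1} itself, to which we owe the
idea of applying Langton's modification \cite{la} to this problem. There the
modification is made over curves and over $\Spec k[\epsilon]$. The two are
compared by means of commutative algebra for non-reduced rings, the outcome is
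identified by a cocycle calculation, and its nonvanishing comes from spectral
sequences for de Rham hypercohomology. Modifying over the blowup itself, a
technique familiar from Bertram's work on extension spaces \cite{be}, lets us
omit all of these steps. We also do without the general dominance theorem and
the degree formula for rational maps proved in \cite{os1}, and we recover on
the way the result of Laszlo and Pauly \cite[Appendix]{lp} that $V_2$ is given
by forms of degree $p$. Lange and Pauly \cite{lnp} compute the length of the
base scheme for ordinary curves using Quot schemes, and deduce the degree from
\cite[Prop.~2.2]{os1}; one step of our Section \ref{s-def} is taken from their
paper. For general curves of any genus, the degree has since been studied by
Kondo and Wakabayashi \cite{kw}, using dormant opers of higher level, and by
Zhang \cite{zh}.

\section{Preliminaries on Extensions}\label{s-prelim}

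Frobenius does not appear in this section, which will be applied to both $C$
and $C^{(p)}$.

\begin{sit}
$X$ is a smooth, proper curve of genus $2$ over $k$. A {\bf family} over a
$k$-scheme $T$ is a rank $2$ bundle on $X\times T$ whose determinant is pulled
back from $T$. If its fibers are semistable, it has a classifying morphism
$T\to M_2(X)$. We write $\pi$ for any projection with fiber $X$, and $\PP W$
for the space of lines in a vector space $W$.
\end{sit}

We recall how the theta map is defined. Let $\Theta\subset\Pic^1(X)$ be the
divisor of effective classes, $\sP$ a Poincar\'e bundle on $X\times\Pic^1(X)$,
and $\sG$ a family of semistable bundles over $T$. The canonical section of
$(\det R\pi_*(\sG\otimes\sP))^{-1}$ cuts out a divisor in $T\times\Pic^1(X)$.
Its fiber over $t\in T$ is a member of $|2\Theta|$ supported on
$\{\sN:H^0(\sG_t\otimes\sN)\ne0\}$; see \cite{ra} for positive characteristic.
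These divisors define a morphism $M_2(X)\to|2\Theta|$. The facts we need about
the moduli space are the following.

\begin{thm}\label{background}
In the above situation:
\begin{enumerate}
\item[(i)] The morphism $M_2(X)\to|2\Theta|\cong\PP^3$ is an isomorphism.
\item[(ii)] Every stable point of $M_2(X)$ has an \'etale neighborhood
$T\to M_2(X)$ which is the classifying morphism of a family over $T$.
\end{enumerate}
\end{thm}

Part (i) is the theorem of Narasimhan and Ramanan \cite[\S7, Thm.~2]{nr},
which holds in odd characteristic as well (see \cite[\S1, \S2.1]{du}). Part
(ii) comes with the construction of $M_2(X)$, since the parameter scheme is a
principal $\PGL_n$-bundle over the stable locus; see \cite[Prop.~6.4]{ma} and
\cite[Cor.~4.3.5]{hl}.

\begin{lem}\label{degree}
Let $\sA$ be a line bundle of degree $d$ on $X$, and let $\sG$ be a family of
semistable bundles over $\PP^n$ fitting into an exact sequence
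\begin{equation}\label{ext}
0\to\sA^{-1}\boxtimes\sO(1)\to\sG\to\sA\boxtimes\sO\to0 .
\end{equation}
Then the classifying morphism $f:\PP^n\to M_2(X)\cong\PP^3$ satisfies
$f^*\sO(1)\cong\sO(d)$.
\end{lem}

\begin{proof}
The divisor in $\PP^n\times\Pic^1(X)$ attached to $\sG$ is the pullback under
$f\times1$ of the universal divisor in $|2\Theta|\times\Pic^1(X)$, which has
class $\sO(1)\boxtimes\sO(2\Theta)$. Restricting the associated line bundles
to $\PP^n\times\{\sN\}$, for any $\sN$ of degree $1$, we obtain
$$f^*\sO(1)\cong(\det R\pi_*(\sG\otimes\sN))^{-1}.$$
The right side is multiplicative in exact sequences. The quotient in
\eqref{ext} contributes trivially, and the subbundle contributes
$\sO(-\chi(\sA^{-1}\otimes\sN))=\sO(d)$.
\end{proof}

Now let $\deg\sA=1$. By Riemann--Roch,
$W=\Ext(\sA,\sA^{-1})=H^1(X,\sA^{-2})$ has dimension $3$. The identity element
of $W\otimes W^*=W\otimes H^0(\PP W,\sO(1))$ defines the {\bf universal
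extension} over $\PP W$, which is of the form \eqref{ext}.

\begin{cor}\label{plane}
If $\deg\sA=1$, then every nonsplit extension of $\sA$ by $\sA^{-1}$ is
semistable, and the universal extension embeds $\PP\Ext(\sA,\sA^{-1})$ as a
plane in $M_2(X)$. Any extension \eqref{ext} over $\PP^2$ which is nonsplit on
every fiber is classified by a linear isomorphism onto this plane.
\end{cor}

\begin{proof}
In an extension of $\sA$ by $\sA^{-1}$, a line subbundle of positive degree
cannot lie in $\sA^{-1}$. It therefore maps isomorphically to $\sA$, and
splits the extension. This proves semistability. By Lemma \ref{degree}, both
classifying morphisms are then given by linear forms with no common zero, so
both are linear embeddings of $\PP^2$. The image of the second is contained in
the image of the first, so the two images agree.
\end{proof}

\section{Deforming the Destabilizing Subbundle}\label{s-def}

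In this section we put the reducedness hypothesis into the form in which it
will be used.

\begin{sit}\label{unstable}
$\sF$ is Frobenius-unstable, $\sE=F^*\sF$, and $\sL\subset\sE$ is the line
subbundle of positive degree, so that $\sE/\sL\cong\sL^{-1}$.
\end{sit}

Recall that a Frobenius pullback, over any base, has a canonical relative
connection $\nabla$. By Cartier descent \cite[Thm.~5.1]{ka}, a subbundle of
$\sE$ preserved by $\nabla$ is the pullback of a subbundle of $\sF$. The
following is well known; see \cite[Cor.~2.6]{ls} and \cite[Prop.~3.3]{jx}.

\begin{lem}\label{theta}
The bundle $\sF$ is stable, and the $\sO_C$-linear map
$\sigma:\sL\to(\sE/\sL)\otimes\Omega^1_C$ induced by $\nabla$ is an
isomorphism. In particular, $\sL$ is a theta characteristic.
\end{lem}

\begin{proof}
If $\sF$ were an extension of line bundles of degree $0$, then $\sE$ would be
one too, and would be semistable. Hence $\sF$ is stable. If $\sigma$ were
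zero, then $\sL$ would descend to a subbundle of $\sF$ of positive degree.
Thus $\sigma\neq0$, so that $\deg\sL\le2-\deg\sL$. It follows that
$\deg\sL=1$ and that $\sigma$ is an isomorphism.
\end{proof}

The first half of the next proof follows Lange and Pauly
\cite[proof of Prop.~4.6]{lnp}. The second is the classical passage from a
connection to a second-order differential equation \cite[I.4]{de}.

\begin{prop}\label{rigid}
Let $\bar\sF$ be a first-order deformation of $\sF$ with trivial determinant.
If $\sL$ lifts to a line subbundle $\bar\sL$ of $\bar\sE=F^*\bar\sF$, then
$\bar\sE$ is the trivial deformation of $\sE$.
\end{prop}

\begin{proof}
Write $\Omega=\Omega^1_C\otimes_k k[\epsilon]$, and let
$j:\bar\sE\to\sQ=\bar\sE/\bar\sL\cong\bar\sL^{-1}$ be the quotient map. The
map $\bar\sigma:\bar\sL\to\sQ\otimes\Omega$ induced by $\nabla$ reduces to
$\sigma$ modulo $\epsilon$, so it is an isomorphism. Hence
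$\bar\sL^{2}\cong\Omega$, which says that the class of the deformation
$\bar\sL$ in $H^1(C,\sO_C)$ is killed by $2$. Since $p\ne2$, this class is
zero, and $\sQ\cong\sL^{-1}\otimes_k k[\epsilon]$.

It remains to see that $\sQ$ determines $\bar\sE$. Let $J^1(\sQ)$ be the
bundle of relative $1$-jets, that is, the sheaf $\sQ\oplus(\sQ\otimes\Omega)$
with module structure $a\cdot(q,\eta)=(aq,\,a\eta+q\otimes da)$. By the
Leibniz rule, the map
$$\bar\sE\to J^1(\sQ),\qquad e\mapsto\bigl(j(e),\,(j\otimes1)(\nabla e)\bigr)$$
is linear. It restricts to $\bar\sigma$ on $\bar\sL$ and induces the identity
on $\sQ$, so it is an isomorphism. Therefore
$\bar\sE\cong J^1(\sL^{-1})\otimes_k k[\epsilon]$ is a trivial deformation.
\end{proof}

\section{Geometry of the Blowup}\label{s-blowup}

We now assume the hypothesis of Theorem \ref{main}. The Frobenius-unstable
bundles are stable by Lemma \ref{theta}, so they give $\delta$ distinct points
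of $M_2(C^{(p)})\cong\PP^3$. Away from these points $V_2$ is, by its
definition, the morphism induced by Frobenius pullback of families. Let
$\tilde M$ be the blowup of $M_2(C^{(p)})$ at the $\delta$ points.

\begin{prop}\label{resolve}
In Situation \ref{unstable}, let $D\cong\PP^2$ be the exceptional divisor of
$\tilde M$ over $\sF$. Then the rational map $\tilde M\dashrightarrow M_2(C)$
induced by $V_2$ is defined at every point of $D$, and restricts to a linear
isomorphism from $D$ to $\PP\Ext(\sL,\sL^{-1})$.
\end{prop}

\begin{proof}
Choose a connected \'etale neighborhood $(T,0)$ of $\sF$ with a family as in
Theorem \ref{background}~(ii), small enough that the only Frobenius-unstable
fiber is the one over $0$. The blowup $\tilde T$ of $T$ at $0$ is \'etale over
$\tilde M$, and we identify its exceptional divisor with $D$. Pull the family
back to $\tilde T$, and then by Frobenius, to obtain a bundle $\sG$ on
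$C\times\tilde T$. Its restriction to $C\times D$ is $\sE\boxtimes\sO_D$, so
we may set
$$\sG'=\ker\bigl(\sG\to\sL^{-1}\boxtimes\sO_D\bigr).$$
Near a point of $C\times D$, let $t$ be an equation for $D$, and $e_1,e_2$ a
basis of $\sG$ such that $e_1$ generates $\sL\boxtimes\sO_D$ modulo $t$. Then
$e_1,te_2$ is a basis of $\sG'$. Thus $\sG'$ is a family, with determinant
$(\det\sG)(-D)$, and it agrees with $\sG$ away from $D$. Since
$\sO_D(-D)=\sO_D(1)$, the inclusions $\sG'(-D)\subset\sG(-D)\subset\sG'$ give
an exact sequence
\begin{equation}\label{flipped}
0\to\sL^{-1}\boxtimes\sO_D(1)\to\sG'|_{C\times D}\to\sL\boxtimes\sO_D\to0,
\end{equation}
whose first term is locally generated by $te_2$.

We claim that \eqref{flipped} is nonsplit over every point $v\in D$. To see
this, restrict $\sG$ and $\sG'$ to a smooth curve $S\subset\tilde T$ which
meets $D$ only at $v$, and transversely. After shrinking $S$, we may take $t$
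to be an equation for $v$ on all of $S$. The subscheme $\{t^2=0\}$ of $S$ is
not contained in $D$, which is the scheme-theoretic preimage of $0$. It
therefore gives a nonzero tangent vector to $T$, and hence to $M_2(C^{(p)})$.
So $\sG/t^2\sG$ is the Frobenius pullback of a nontrivial deformation of $\sF$
with trivial determinant. As $\sF$ is reduced, $\sG/t^2\sG$ is a nontrivial
deformation of $\sE$.

On the other hand, a splitting over $v$ would be a line subbundle of
$\sG'/t\sG'$, locally generated by an element $e=e_1+ate_2$. Its preimage in
$\sG'$ is a subsheaf of $\sG$ with local basis $e,t^2e_2$. The image of this
subsheaf in $\sG/t^2\sG$ is locally generated by $e$, so it is a line
subbundle lifting $\sL$. This contradicts Proposition \ref{rigid}, and proves
the claim.

By Corollary \ref{plane}, all fibers of $\sG'$ over $\tilde T$ are now
semistable, and the classifying morphism $\tilde T\to M_2(C)$ restricts to a
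linear isomorphism from $D$ to $\PP\Ext(\sL,\sL^{-1})$. Away from $D$ this
morphism is the pullback of $V_2$. A rational function on $\tilde M$ is
regular at a point as soon as it is regular on an \'etale neighborhood of that
point. Applying this to affine coordinates of $V_2$ completes the proof.
\end{proof}

All that is left is to compute an intersection number.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{resolve}, $V_2$ induces a morphism
$\tilde V:\tilde M\to M_2(C)$, and together with Lemma \ref{theta} the same
proposition gives (ii). Since $\tilde V$ is nonconstant on each of the
exceptional divisors $D_1,\dots,D_\delta$, the map $V_2$ is indeed undefined
at each of the $\delta$ points.

Let $H$ be the pullback to $\tilde M$ of the hyperplane class of
$M_2(C^{(p)})$, and write the class of $\tilde V^*\sO(1)$ as
$dH-\sum m_iD_i$. Because $\tilde V$ is a linear embedding on $D_i$, we have
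$m_i=1$. To find $d$, choose $\sA$ of degree $1$ on $C^{(p)}$, and a line in
the plane $\PP\Ext(\sA,\sA^{-1})\subset M_2(C^{(p)})$ which misses the
$\delta$ points. Over this line, the Frobenius pullback of the universal
extension is a family of semistable bundles of the form \eqref{ext}, with
$F^*\sA$ in place of $\sA$. Lemma \ref{degree} gives $d=\deg F^*\sA=p$. Since
$H^3=D_i^3=1$ and all mixed products vanish,
$$\bigl(\tilde V^*\sO(1)\bigr)^3=\Bigl(pH-\sum_iD_i\Bigr)^3=p^3-\delta .$$
By the projection formula, this number is $\deg V_2$ if $\tilde V$ is
surjective, and is $0$ otherwise.

In particular $\tilde V$ is surjective if $\delta=0$. If $\delta>0$, its image
is closed, irreducible, and contains a plane $\PP\Ext(\sL,\sL^{-1})$, so it is
enough to find one point of the image outside this plane. Every extension of
$\sL$ by $\sL^{-1}$ has a nonzero section after tensoring with $\sL$, so the
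corresponding member of $|2\Theta|$ passes through $\sL$. For general
$\xi\in\Pic^0(C)$ we have $H^0(\xi^{\pm1}\otimes\sL)=0$, so
$\xi\oplus\xi^{-1}$ lies outside the plane. But $\xi$ is a $p$th power in the
divisible group $\Pic^0(C)$, hence the Frobenius pullback of a line bundle of
degree $0$, and so $\xi\oplus\xi^{-1}$ lies in the image.
\end{proof}

Proposition \ref{rigid} uses only that $\sigma$ is an isomorphism, so it
applies in any genus $g$ when $\deg\sL=g-1$. What is special to genus $2$ in
Proposition \ref{resolve} is that $\sL$ has degree $1$, so that nonsplit
extensions are already semistable. This suggests a final question.

\begin{ques}
For a general curve of higher genus, can $V_2$ be resolved by blowing up the
loci $\deg\sL=g-1,\,g-2,\dots,1$ in turn, with one modification at each stage?
\end{ques}

\begin{thebibliography}{99}

\bibitem{be} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta
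divisors, and the geometry of curves in projective space}, J. Differential
Geom. \textbf{35} (1992), 429--469.

\bibitem{de} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{du} L.~Ducrohet, \emph{The Frobenius action on rank 2 vector bundles
over curves in small genus and small characteristic}, Ann. Inst. Fourier
\textbf{59} (2009), 1641--1669.

\bibitem{hl} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, Vieweg, 1997.

\bibitem{jx} K.~Joshi and E.~Z. Xia, \emph{Moduli of vector bundles on curves
in positive characteristics}, Compositio Math. \textbf{122} (2000), 315--321.

\bibitem{ka} N.~Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970),
175--232.

\bibitem{kw} Y.~Kondo and Y.~Wakabayashi, \emph{Explicit computation of the
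generic degree of the generalized Verschiebung in rank two}, arXiv:2509.03993.

\bibitem{lnp} H.~Lange and C.~Pauly, \emph{On Frobenius-destabilized rank-2
vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008),
179--209. Numbering as in arXiv:math/0309456.

\bibitem{ls} H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und
Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156}
(1977), 73--83.

\bibitem{la} S.~G. Langton, \emph{Valuative criteria for families of vector
bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem{lp} Y.~Laszlo and C.~Pauly, \emph{The Frobenius map, rank 2 vector
bundles and Kummer's quartic surface in characteristic 2 and 3}, Adv. Math.
\textbf{185} (2004), 246--269.

\bibitem{ma} M.~Maruyama, \emph{Moduli of stable sheaves, II}, J. Math. Kyoto
Univ. \textbf{18} (1978), 557--614.

\bibitem{mo} S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller
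theory}, AMS/IP Stud. Adv. Math. 11, Amer. Math. Soc., 1999.

\bibitem{nr} M.~S. Narasimhan and S.~Ramanan, \emph{Moduli of vector bundles
on a compact Riemann surface}, Ann. of Math. \textbf{89} (1969), 14--51.

\bibitem{os1} B.~Osserman, \emph{The generalized Verschiebung map for curves
of genus 2}, Math. Ann. \textbf{336} (2006), 963--986. Numbering as in
arXiv:math/0410613.

\bibitem{os2} B.~Osserman, \emph{Frobenius-unstable bundles and
$p$-curvature}, Trans. Amer. Math. Soc. \textbf{360} (2008), 273--305.
Numbering as in arXiv:math/0409266.

\bibitem{ra} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une
courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{zh} S.~Zhang, \emph{Polynomiality of the generalized Verschiebung
degree}, arXiv:2606.26070.

\end{thebibliography}
\end{document}
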